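\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\detcov}{detCov}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Tails of local times: a short proof]{A short proof of the tail and moment limits for local times of diagonally operator-self-similar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the local time at zero, over the unit cube, of a diagonally operator-self-similar Gaussian field with stationary increments. We give a short, self-contained proof of the theorem of Kalbasi and Mountford that $n^{-\lambda}\sqrt[n]{\E(Z^n)}$ and $-x^{-1/\lambda}\log\PP(Z>x)$ converge, where $\lambda\in(0,1)$ is determined by the scaling, and that both limits are finite and positive under strong local nondeterminism. The moments are handled by a single tiling of a large box, in which each cell is tied to a neighbouring cell. The scaling exponents no longer need to be mutually rational.
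\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\in\R^N}$ be a jointly measurable centered Gaussian field with values in $\R^d$. We write $\I=[0,1]$ and $\|W\|_p=(\E|W|^p)^{1/p}$. For $\omega>0$, vectors $\alpha,t\in\R^N$ and a $d\times d$ matrix $H$, we put $\omega^\alpha\circ t=(\omega^{\alpha_1}t_1,\dots,\omega^{\alpha_N}t_N)$ and $\omega^H=e^{(\log\omega)H}$. The determinant of a covariance matrix is written $\detcov$, and for points $t_1,\dots,t_n\in\R^N$ we set
\[
K_n^X(t_1,\dots,t_n)=(2\pi)^{-nd/2}\bigl(\detcov[X_{t_1},\dots,X_{t_n}]\bigr)^{-1/2}\in(0,\infty].
\]
When finite, this is the density of $(X_{t_1},\dots,X_{t_n})$ at the origin. Recall that for jointly Gaussian vectors $U,V$ and any matrix $M$ of suitable size,
\begin{equation}\label{gauss}
\detcov[U,V]=\detcov[U]\,\detcov[V|U],\qquad \cov[V|U]\le\cov[V-MU],
\end{equation}
and that the determinant is monotone on positive semidefinite matrices.

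\begin{dfn}\label{defZ}
Let $\mathcal B$ be the unit ball of a norm on $\R^d$. The local time of $X$ at zero over $\I^N$ is the limit in probability
\[
Z=\lim_{\varepsilon\to0}\frac1{\operatorname{Vol}(\varepsilon\mathcal B)}\int_{\I^N}\mathbf 1_{\{X_t\in\varepsilon\mathcal B\}}\,dt .
\]
\end{dfn}

For a class of processes with $N=d=1$, Kasahara, K\^ono and Ogawa \cite{KKO} found the order of $\log\PP(Z>x)$. Chen, Li, Rosi\'nski and Shao \cite{CLRS} obtained an exact limit for one-parameter fractional Brownian motion, from a superadditivity property of the moments. Kalbasi and Mountford \cite{KM} treated multiparameter fields with the following four properties.

\smallskip
\noindent\textbf{Property $\mathfrak A_0$:} The coordinates of $X_t$ have variance at most a constant $c_0>0$ for all $t\in\I^N$.

\smallskip
\noindent\textbf{Property $\mathfrak A_1$:} For each $n$, the kernel $K_n^X$ is integrable on $(\I^N)^n$.

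\smallskip
\noindent\textbf{Property $\mathfrak A_2$ (stationary increments):} $X_0=0$, and $(X_{p+t}-X_p)_t$ has the same law as $X$ for each $p\in\R^N$.

\smallskip
\noindent\textbf{Property $\mathfrak A_3$ (diagonal self-similarity):} For some $\alpha\in(0,\infty)^N$ and some matrix $H$ with $\tr H>0$, the fields $(X_{\omega^\alpha\circ t})_t$ and $(\omega^HX_t)_t$ have the same law for each $\omega>0$.

\smallskip
The moment $\E(Z^n)$ is the integral of $K_n^X$ over all configurations of $n$ points. It is bounded below in \cite[Lemma 6.1]{KM} by cutting the cube into cells, placing $r+1$ points in each, and taking increments from one of these points, which we call the anchor of the cell. We keep this idea. In \cite{KM}, however, the field at each anchor is compared with its value at the origin. The loss per cell then grows with the number of cells, so that number must be held fixed and the estimate iterated. The iteration needs exact tilings, hence rational ratios $\alpha_i/\alpha_j$, and it must be run at two scales and combined with Diophantine approximation to reach every $n$.

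We compare each anchor with the anchor of an \emph{adjacent} cell. The loss per cell is then polynomial in $r$, however many cells there are. One tiling therefore gives $\liminf\ge\limsup$, as in the classical proof of the existence of the thermodynamic limit \cite[Chapter 3]{Ruelle}.

For the upper bound, \cite{KM} uses a theorem on nearest neighbour tours in the travelling salesman problem. We integrate out one point at a time, as do Xiao \cite{Xiao} and Lee and Xiao \cite[Lemma 2.3 and Proposition 2.4]{LX}, with a union bound in place of the Voronoi partitions of \cite{LX}.

The results are stated in Section \ref{sec:main}. Sections \ref{sec:lt} and \ref{sec:taub} reprove two standard facts, the moment formula and the passage from moments to tails. Section \ref{sec:upper} gives the upper bound and Section \ref{sec:limit} the existence of the limits. The Appendix, which the proof does not use, contains three counterexamples that explain the wording of our statements. Results of \cite{KM} are numbered as in its arXiv version.

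\section{Main results}\label{sec:main}

\begin{dfn}[Strong local nondeterminism]
Given $\xi\in(0,\infty)^N$, let $\rho(x)=\max_j|x_j|^{1/\xi_j}$. The field $X$ is strongly locally nondeterministic over $\I^N$ with scaling vector $\xi$ if there is $C>0$ such that
\[
\detcov[X_u|X_{t_1},\dots,X_{t_n}]\ge C\min_{0\le i\le n}\rho(u-t_i)^2
\]
for all $n$ and all $u,t_1,\dots,t_n\in\I^N$, where $t_0=0$.
\end{dfn}

In \cite{KM}, $\rho(x)$ is replaced by $(\sum_j|x_j|^{1/(h\xi_j)})^h$ for some $h>0$. This lies between $\rho(x)$ and $N^h\rho(x)$, so the two definitions agree.

\begin{lem}\label{upper}
If $X$ is strongly locally nondeterministic over $\I^N$ with scaling vector $\xi$, and $q=\sum_j\xi_j>1$, then for some constant $C_1$ and all $n$,
\[
\int_{(\I^N)^n}K_n^X\le C_1^n\,(n!)^{1/q}.
\]
\end{lem}
\begin{proof}
See Section \ref{sec:upper}.
\end{proof}

\begin{thm}\label{main}
Let $X$ have Properties $\mathfrak A_0$--$\mathfrak A_3$, and put $\lambda=\tr H/\sum_i\alpha_i$. Then $Z$ exists, $0<\lambda<1$, and the following hold.
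\begin{enumerate}
\item[(i)] The limit $\displaystyle A=\lim_{n\to\infty}\frac{\sqrt[n]{\E(Z^n)}}{n^\lambda}$ exists in $(0,\infty]$.
\item[(ii)] With the convention $1/\infty=0$,
\[
\lim_{x\to\infty}\frac{-\log\PP(Z>x)}{x^{1/\lambda}}=\frac{\lambda}{eA^{1/\lambda}}.
\]
\item[(iii)] If $X$ is strongly locally nondeterministic over $\I^N$ with scaling vector $\alpha/\tr H$, then both limits are finite and strictly positive.
\end{enumerate}
\end{thm}
\begin{proof}
See Section \ref{sec:limit}.
\end{proof}

\begin{remark}
This is \cite[Theorem 2.6]{KM} without the hypothesis $\alpha_i/\alpha_j\in\mathbb Q$. The wording differs in two places, in both cases by necessity.

First, the statement in \cite{KM} calls both limits strictly positive even when $A=\infty$. In that case the tail limit is $0$, which is also the value given by the formula in \cite[Theorem 4.1]{KM}. Example \ref{ex1} is the simplest instance.

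Second, we name the scaling vector in (iii). It is the vector that \cite[Remark 2.2]{KM} assigns to a self-similar field, and it is left implicit in the theorem there. With an arbitrary scaling vector the conclusion is false (Example \ref{ex3}).
\end{remark}

\begin{remark}
In \cite{KM}, part (ii) is deduced from a Tauberian theorem quoted for all $A\in(0,\infty]$. For a general random variable that implication fails at $A=\infty$ (Example \ref{ex2}). We close this gap in Lemma \ref{infinite}, by applying the tiling estimate to a second field.
\end{remark}

\section{Local times and their moments}\label{sec:lt}

Assume $\mathfrak A_0$--$\mathfrak A_3$. Replacing $\omega$ by a power of $\omega$ in $\mathfrak A_3$ changes neither $\lambda$ nor $\alpha/\tr H$, so from now on
\[
\sum_i\alpha_i=1,\qquad \tr H=\lambda,\qquad Q_v=\prod_{i=1}^N[0,v^{\alpha_i}]\quad(v>0).
\]
The box $Q_v$ has volume $v$, and $Q_1=\I^N$. For a bounded probability density $\varphi$ on $\R^d$, let $\varphi_\varepsilon(x)=\varepsilon^{-d}\varphi(x/\varepsilon)$ and $L_v(\varphi,\varepsilon)=\int_{Q_v}\varphi_\varepsilon(X_t)\,dt$. The next argument is standard; compare \cite{Pitt} and \cite[Proposition 4.2]{KM}.

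\begin{prop}\label{moments}
As $\varepsilon\to0$, the variable $L_v(\varphi,\varepsilon)$ converges in every $L^n(\PP)$ to a limit $L_v$ that does not depend on $\varphi$. In particular $Z=L_1$ exists. Moreover,
\[
\E(L_v^n)=\int_{Q_v^n}K_n^X,\qquad L_v\overset{d}{=}v^{1-\lambda}Z,\qquad 0<\lambda<1 .
\]
\end{prop}

\begin{proof}
Since $\det v^H=v^\lambda$, replacing each $t_i$ by $v^\alpha\circ t_i$ multiplies $K_n^X$ by $v^{-n\lambda}$. So $K_n^X$ is integrable on $Q_v^n$. Wherever it is finite, $(X_{t_1},\dots,X_{t_n})$ has a continuous density whose maximum $K_n^X(t_1,\dots,t_n)$ is attained at the origin. By dominated convergence, for any bounded densities $\varphi^1,\dots,\varphi^n$,
\[
\E\prod_{i=1}^nL_v(\varphi^i,\varepsilon_i)\longrightarrow\int_{Q_v^n}K_n^X\qquad(\varepsilon_1,\dots,\varepsilon_n\to0).
\]
Expanding the power gives $\E(L_v(\varphi,\varepsilon)-L_v(\psi,\delta))^n\to0$ as $\varepsilon,\delta\to0$, for even $n$ and any $\varphi,\psi$. This proves the convergence and the moment formula.

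By $\mathfrak A_3$, the variable $L_v(\varphi,\varepsilon)$ has the law of $v^{1-\lambda}L_1(\psi,\varepsilon)$ with $\psi(x)=v^\lambda\varphi(v^Hx)$. This gives the law of $L_v$. Finally, $0<v^{1-\lambda}\E Z=\int_{Q_v}K_1^X\to0$ as $v\to0$, so $\lambda<1$.
\end{proof}

\section{From moments to tails}\label{sec:taub}

The following is a case of Kasahara's Tauberian theorem \cite{Kasahara}; see also \cite[Lemma 2.3]{KoMo}. We include the usual short argument.

\begin{lem}\label{tauber}
Let $W\ge0$ and $\lambda>0$. If $\|W\|_n/n^\lambda\to A\in(0,\infty)$, then $-x^{-1/\lambda}\log\PP(W>x)\to\lambda/(eA^{1/\lambda})$ as $x\to\infty$.
\end{lem}

\begin{proof}
By monotonicity, $\|W\|_p\sim Ap^\lambda$ for real $p\to\infty$. So $W_n=W/(An^\lambda)$ satisfies $\E(W_n^{\theta n})=e^{n\lambda\theta\log\theta+o(n)}$ for each $\theta>0$. Markov's inequality gives $\PP(W_n>e^\lambda)\le e^{-\lambda n+o(n)}$.

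Now let $0<y<e^\lambda$. The bound $\E(W_n^n;W_n\le y)\le y^{(1-\theta)n}\E(W_n^{\theta n})$ is exponentially small if $\theta<1$ is close to $1$. Hence, for every $\theta>1$, H\"older's inequality gives
\[
e^{o(n)}=\E(W_n^n;W_n>y)\le e^{n\lambda\log\theta+o(n)}\,\PP(W_n>y)^{1-1/\theta}.
\]
Letting $\theta\downarrow1$, we get $\PP(W_n>y)\ge e^{-\lambda n+o(n)}$. As $\PP(W>x)$ is monotone in $x$, the lemma follows by letting $y\uparrow e^\lambda$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Lemma \ref{upper}]
Fix $t_1,\dots,t_{n-1}\in\I^N$ and let $g(u)=\max_{0\le i<n}1/\rho(u-t_i)$. By \eqref{gauss} and strong local nondeterminism, with $K_0^X=1$,
\[
K_n^X(t_1,\dots,t_{n-1},u)\le C^{-1/2}\,K_{n-1}^X(t_1,\dots,t_{n-1})\,g(u).
\]
The set $\{g>y\}$ is a union of $n$ boxes, each of volume $2^Ny^{-q}$. Therefore
\[
\int_{\I^N}g(u)\,du\le\int_0^\infty\min\{1,2^Nny^{-q}\}\,dy=\frac q{q-1}\,(2^Nn)^{1/q},
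\]
and the lemma follows by induction on $n$.
\end{proof}

\section{Existence of the limits}\label{sec:limit}

By Proposition \ref{moments}, $\|Z\|_n/n^\lambda=\|L_n\|_n/n$. So part (i) concerns $n$ points in a box of volume $n$. In this form it does not require self-similarity.

\begin{lem}\label{tiling}
Let $Y$ be a centered Gaussian field on $\R^N$ with values in $\R^d$ and measurable covariance, having Properties $\mathfrak A_0$ and $\mathfrak A_2$. Let $T_1,T_2,\dots$ be nonnegative random variables with $\E(T_n^m)=\int_{Q_n^m}K_m^Y<\infty$ for all $m,n$, and put $a_n=\|T_n\|_n/n$. Then
\begin{equation}\label{key}
\liminf_{n\to\infty}a_n\ge\gamma_r\,a_r^{r/(r+1)}\qquad(r=1,2,\dots),
\end{equation}
where the sequence $\gamma_r>0$ depends only on $\alpha$, $d$ and $c_0$, and $\gamma_r\to1$. Consequently $a_n$ converges in $(0,\infty]$.
\end{lem}

\begin{proof}
Fix $r$ and write $K=K^Y$.

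\smallskip
\noindent\textbf{Step 1: two bounds on the kernel.}
Let $z$ be one of the points $s_1,\dots,s_m$. Apply \eqref{gauss} with $U=(Y_{s_i})_i$, $V=(Y_{t_i})_i$ and $V-MU=(Y_{t_i}-Y_z)_i$. By $\mathfrak A_2$,
\begin{equation}\label{glue}
K_{m+l}(s_1,\dots,s_m,t_1,\dots,t_l)\ge K_m(s_1,\dots,s_m)\,K_l(t_1-z,\dots,t_l-z).
\end{equation}
Any $u\in[-3r,3r]^N$ is a sum of $3rN$ vectors from $\I^N\cup(-\I^N)$. By $\mathfrak A_0$ and $\mathfrak A_2$, the coordinates of $Y_u$ thus have variance at most $(3rN)^2c_0$. By Hadamard's inequality, with $c=(18\pi N^2c_0)^{-d/2}$,
\begin{equation}\label{link}
K_1(u)\ge c\,r^{-d}\qquad\text{for }u\in[-3r,3r]^N.
\end{equation}

\smallskip
\noindent\textbf{Step 2: the tiling.}
Call a translate of $\prod_i(0,r^{\alpha_i}+1)$ a cell. For large $n$, the box $Q_n$ contains a rectangular grid of
\[
k=\prod_i\Bigl\lfloor\frac{n^{\alpha_i}}{r^{\alpha_i}+1}\Bigr\rfloor
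\]
disjoint cells. List their lower corners $p_1=0,p_2,\dots,p_k$ in lexicographic order. Then each cell $j\ge2$ shares a face with some cell $j'<j$.

In cell $j$ choose an anchor $z_j\in p_j+(0,1)^N$ and $r$ further points $t_{j,1},\dots,t_{j,r}\in z_j+Q_r$. These $r+1$ points all lie in the cell, and there are $m=k(r+1)$ points in total. Use \eqref{glue} to add the anchors one at a time, and then the $k$ groups of further points. This shows that at such a configuration
\[
K_m\ge K_1(z_1)\prod_{j=2}^kK_1(z_j-z_{j'})\ \prod_{j=1}^kK_r(t_{j,1}-z_j,\dots,t_{j,r}-z_j).
\]
Since $r^{\alpha_i}+2\le3r$, each of the first $k$ factors is at least $cr^{-d}$ by \eqref{link}. Each of the last $k$ factors has integral $\E(T_r^r)=(ra_r)^r$ over its $r$ points, and each anchor ranges over a set of volume $1$. So the integral of $K_m$ over these configurations is at least $(cr^{r-d}a_r^r)^k$.

The $m$ arguments of the symmetric function $K_m$ can be distributed among the cells, $r+1$ to each, in $m!/((r+1)!)^k$ ways. In each cell we take the first argument as the anchor. Different distributions give disjoint subsets of $Q_n^m$, so
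\[
\E(T_n^m)\ge m!\,\Bigl(\frac{c\,r^{r-d}a_r^r}{(r+1)!}\Bigr)^k .
\]

\smallskip
\noindent\textbf{Step 3: the limit.}
The volume $V_r=\prod_i(r^{\alpha_i}+1)$ of a cell is at least $r+1$. Hence $m\le kV_r\le n$, and $m/n\to(r+1)/V_r$ as $n\to\infty$. Using $\|T_n\|_n\ge\|T_n\|_m$ and $m!\ge(m/e)^m$, we obtain \eqref{key} with
\[
\gamma_r=\frac{r+1}{e\,V_r}\Bigl(\frac{c\,r^{r-d}}{(r+1)!}\Bigr)^{1/(r+1)}.
\]
Since $V_r\sim r$, Stirling's formula gives $\gamma_r\to1$. Taking the upper limit over $r$ in \eqref{key} yields $\liminf a_n\ge\limsup a_r$. The limit is positive by \eqref{key} with $r=1$, because $K_1>0$.
\end{proof}

The next lemma is needed only when the moment limit is infinite. It is an argument of Paley--Zygmund type, with a power of a smoothed local time as the weight. Moments of local times are also compared by adding an independent Gaussian field in \cite[Proposition 3.1]{CLRS}.

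\begin{lem}\label{infinite}
Let $X$ have Properties $\mathfrak A_0$--$\mathfrak A_3$. If $\|Z\|_n/n^\lambda\to\infty$, then $x^{-1/\lambda}\log\PP(Z>x)\to0$ as $x\to\infty$.
\end{lem}

\begin{proof}
\textbf{Step 1: smoothing.}
Let $(G_t)_{t\in\R^N}$ be independent standard Gaussian vectors in $\R^d$, independent of $X$. For $0<\eta\le1$, let $g_\eta$ be the density of $\eta G_0$, and set
\[
Y_t=X_t+\eta(G_t-G_0),\qquad S_n=\int_{Q_n}g_\eta(X_t-\eta G_0)\,dt .
\]
Only the finite-dimensional laws of $Y$ will be used. This field has Property $\mathfrak A_2$, and Property $\mathfrak A_0$ with constant $c_0+2$. For distinct nonzero $t_1,\dots,t_m$, conditioning on $X$ and $G_0$ gives $K_m^Y(t_1,\dots,t_m)=\E\prod_ig_\eta(X_{t_i}-\eta G_0)$. Thus $\E(S_n^m)=\int_{Q_n^m}K_m^Y$. Since $S_n\le ng_\eta(0)$, Lemma \ref{tiling} shows that
\begin{equation}\label{Aeta}
\|S_n\|_n/n\longrightarrow A_\eta\in(0,\infty).
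\end{equation}
As $\eta\to0$ we have $K_r^Y\to K_r^X$ pointwise, while $\gamma_r$ does not depend on $\eta$. By \eqref{key} and Fatou's lemma, $\liminf_{\eta\to0}A_\eta\ge\gamma_r(\|L_r\|_r/r)^{r/(r+1)}$ for every $r$. Hence $A_\eta\to\infty$ as $\eta\to0$.

\smallskip
\noindent\textbf{Step 2: a mixed moment.}
Let $u,t_1,\dots,t_n$ be distinct and nonzero, and let $U=(Y_{t_1},\dots,Y_{t_n})$. As $G_u$ is independent of $(X,G_0,U)$,
\[
\cov[X_u|U]\le2\cov[X_u-\eta G_0|U]+2\eta^2I_d=2\cov[Y_u|U].
\]
For almost all $u,t_1,\dots,t_n$, the vector $(X_u,U)$ has a Gaussian density $f$, and then $f(0,0)\ge2^{-d/2}K_{n+1}^Y(u,t_1,\dots,t_n)$ by \eqref{gauss}. Also
\[
\E\Bigl(\varphi_\varepsilon(X_u)\prod_{i=1}^ng_\eta(X_{t_i}-\eta G_0)\Bigr)=\int\varphi_\varepsilon(x)f(x,0)\,dx\longrightarrow f(0,0)\qquad(\varepsilon\to0).
\]
The integral of the left side over $Q_n^{n+1}$ is $\E(L_n(\varphi,\varepsilon)S_n^n)$, which tends to $\E(L_nS_n^n)$. Put $y_n=2^{-1-d/2}\|S_n\|_n$. Fatou's lemma and $\|S_n\|_{n+1}\ge\|S_n\|_n$ give
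\begin{equation}\label{mixed}
\E(L_nS_n^n)\ge2^{-d/2}\,\E(S_n^{n+1})\ge2y_n\,\E(S_n^n).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the tail.}
By \eqref{mixed} and H\"older's inequality,
\[
y_n\|S_n\|_n^n\le\E(L_nS_n^n;L_n>y_n)\le\|L_n\|_4\,\|S_n\|_{2n}^n\,\PP(L_n>y_n)^{1/4}.
\]
Fix $\eta$ and let $b=2^{-2-d/2}A_\eta$. For large $n$, \eqref{Aeta} gives
\[
\|L_n\|_4=n^{1-\lambda}\|Z\|_4\le bn\le y_n,\qquad \|S_n\|_{2n}\le\|S_{2n}\|_{2n}\le3\|S_n\|_n .
\]
Hence $\PP(Z>bn^\lambda)=\PP(L_n>bn)\ge81^{-n}$ for all large $n$. Taking $n=\lceil(x/b)^{1/\lambda}\rceil$, we find
\[
\limsup_{x\to\infty}\frac{-\log\PP(Z>x)}{x^{1/\lambda}}\le b^{-1/\lambda}\log81 .
\]
The right side tends to $0$ as $\eta\to0$, by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{moments}, $Z$ exists and $0<\lambda<1$. Part (i) is Lemma \ref{tiling} with $Y=X$ and $T_n=L_n$. Part (ii) is Lemma \ref{tauber} if $A<\infty$, and Lemma \ref{infinite} if $A=\infty$. In part (iii), Lemma \ref{upper} applies with $q=1/\lambda>1$ and gives $\|Z\|_n\le C_1n^\lambda$. So $0<A<\infty$, and by (ii) the tail limit is also finite and positive.
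\end{proof}

\section{Appendix}

\begin{ex}[The tail limit can be zero]\label{ex1}
Let $B$ be a two-sided Brownian motion, and let $X_{(t_1,t_2)}=B(t_1)$. Properties $\mathfrak A_0$--$\mathfrak A_3$ hold with $\alpha=(\frac12,\frac12)$ and $H=\lambda=\frac14$. By L\'evy's theorem, $Z$ has the law of $|B(1)|$. So $-\log\PP(Z>x)\sim x^2/2=o(x^{1/\lambda})$.
\end{ex}

\begin{ex}[Lemma \ref{tauber} fails for $A=\infty$]\label{ex2}
Take $\lambda=1$. Let $W$ take its values in $\{j!:j\ge1\}$, with $\PP(W>j!)=e^{-j!}$. All its moments are finite. Given $M\ge1$ and $n$, choose $j$ with $j!\le Mn<(j+1)!$. Treating the cases $j!\le n$ and $j!>n$ separately, we get
\[
\frac{\|W\|_n}n\ge\frac{(j+1)!}n\,e^{-j!/n}\ge\min\{M/e,\ (j+1)e^{-M}\}.
\]
Thus $\|W\|_n/n\to\infty$. But $-x^{-1}\log\PP(W>x)$ equals $1$ at $x=j!$ and tends to $0$ along $x=(j+1)!-1$.
\end{ex}

\begin{ex}[The scaling vector in Theorem \ref{main}(iii) matters]\label{ex3}
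With independent two-sided Brownian motions $B_k$, let
\[
X_t=\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-5}B_k(k\cdot t),\qquad t\in\R^2 .
\]
Properties $\mathfrak A_0$, $\mathfrak A_2$ and $\mathfrak A_3$ hold with the exponents of Example \ref{ex1}. Property $\mathfrak A_1$ holds because the covariance dominates the one in that example. We show that $X$ is strongly locally nondeterministic with scaling vector $(\frac16,\frac16)$, and yet $A=\infty$. Below, $C$ denotes varying absolute constants.

Let $u,t_1,\dots,t_n\in\I^2$ and $\delta=\min_{0\le i\le n}|u-t_i|>0$. A rescaled bump gives a smooth real function $f$, $2\pi$-periodic in each variable, with $f(u)=1$, $f(t_i)=0$ for $0\le i\le n$, and $\|f\|_{C^6}\le C\delta^{-6}$. Since $f(0)=0$, we have $f(t)=\sum_{k\ne0}h_k(k\cdot t)$, where $h_k(s)=\operatorname{Re}\bigl(\hat f(k)(e^{\mathrm is}-1)\bigr)$. The variable
\[
\Gamma=\sum_{k\ne0}|k|^5\int_{-2|k|}^{2|k|}h_k'\,dB_k
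\]
satisfies $\E(\Gamma^2)\le4\sum_k|k|^{11}|\hat f(k)|^2\le C\delta^{-12}$, and $\E(\Gamma X_t)=f(t)$ on $\I^2$. So $\Gamma$ is orthogonal to every $X_{t_i}$ and $\E(\Gamma X_u)=1$. The Cauchy--Schwarz inequality gives $\var(X_u|X_{t_1},\dots,X_{t_n})\ge\delta^{12}/C$, as claimed.

Next, the classical small ball bound for Brownian motion states that
\[
\PP\Bigl(\sup_{|s|\le T}|B(s)|<x\Bigr)\ge e^{-CT/x^2}\qquad\text{for all }T,x>0.
\]
Apply it to each $B_k$ with $T=2|k|$ and $x=\varepsilon|k|^2/\sum_{l\ne0}|l|^{-3}$. By independence, $\PP(\sup_{\I^2}|X|\le\varepsilon)\ge e^{-C/\varepsilon^2}$. A centered Gaussian density is largest at the origin, so $K_n^X\ge(2\varepsilon)^{-n}e^{-C/\varepsilon^2}$ on $(\I^2)^n$. The choice $\varepsilon=n^{-1/2}$ gives $\|Z\|_n\ge n^{1/2}/C$. As $\lambda=\frac14$, it follows that $A=\infty$.
\end{ex}

\end{document}
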